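\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Iso{\mathsf{Iso}}

\begin{document}

\title[Completeness of Brinkmann spacetimes]{On completeness of compact Brinkmann spacetimes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mehidi and Zeghib showed that a Lorentzian manifold with a lightlike parallel vector field is geodesically complete if it is compact or, more generally, if the isometries preserving the field act cocompactly. We give a short proof of this theorem in its full generality. It uses no coordinates and no estimates on the geodesic equation, and it also applies in higher signature.
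\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact Riemannian manifold, conservation of energy keeps the velocity of a geodesic in a compact set, and completeness follows. For a Lorentzian metric the energy levels are not compact, and the velocity can escape in finite time, as it does on the Clifton--Pohl torus \cite[Example 7.16]{ON}. Mehidi and Zeghib \cite{MZ} discovered that a lightlike parallel vector field $V$ prevents this. We show here that their theorem follows from two elementary observations. Adding a multiple of $V$ to the initial velocity does not change the lifetime of a geodesic. And, modulo $V$, parallel transport acts on each level of $g(\cdot,V)$ as a Euclidean motion.

\subsection{Completeness}

\subsubsection{Earlier results}
We first recall the main sufficient conditions for a compact Lorentzian manifold to be complete.

\subsubsection*{Homogeneity and constant curvature}
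Marsden \cite{Mar} settled the homogeneous case, in any signature. The flat case is due to Carri\`ere \cite{Car}, and that of constant curvature to Klingler \cite{Kli}.

\subsubsection*{Killing fields}
A timelike conformal Killing field suffices, by Romero and S\'anchez \cite{RS}. A lightlike Killing field does not: Hanounah and Mehidi \cite{HM} give counterexamples.

\subsubsection*{Parallel fields}
Leistner and Schliebner \cite{LS} treated pp-waves, which carry a lightlike parallel field and satisfy an additional curvature condition. The theorem of Mehidi and Zeghib removes that condition and also weakens compactness. It has since been applied to locally symmetric spaces \cite{LM}.

\subsubsection{The Brinkmann case}
We use the terminology of \cite{MZ}. All manifolds are smooth, connected and without boundary.

\begin{definition}
A \emph{Brinkmann spacetime} $(M,g,V)$ consists of a Lorentzian manifold $(M,g)$ and a nowhere zero vector field $V$ with $g(V,V)=0$ and $\nabla V=0$. Its \emph{Brinkmann isometries} are the isometries $\varphi$ with $\varphi_*V=V$; they form a group $\Iso(M,g,V)$. The spacetime is \emph{compactly Brinkmann-homogeneous} if $\Iso(M,g,V)\cdot K=M$ for some compact set $K\subset M$.
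\end{definition}

\begin{theorem}[Mehidi--Zeghib {\cite[Theorem 1.4]{MZ}}]\label{main}
Every compactly Brinkmann-homogeneous spacetime $(M,g,V)$ is geodesically complete. This applies in particular when $M$ is compact, and when $\Iso(M,g,V)$ is transitive.
\end{theorem}

\subsubsection*{The original proof}
The only earlier proof we know of is that of \cite[Sections 4 and 5]{MZ}. It sets up a uniform family of Rosen charts, in which the transverse part of a geodesic solves a non-autonomous equation. The transverse speed is estimated by a rescaled differential inequality \cite[Lemma 5.1]{MZ}. The geodesic is prolonged in the direction of $V$ through a chain of charts \cite[Lemma 5.2]{MZ}, and the speeds measured in overlapping charts are then compared. The outcome is that a geodesic of transverse speed $r$ survives for a time of order $1/r$, during which $r$ increases by a bounded amount. Divergence of the harmonic series gives completeness.

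\subsubsection*{The present proof}
We keep this final summation, together with the idea of returning to $K$ by an isometry after each step; both are due to Mehidi and Zeghib. What is new is the way one step is obtained. We discard the $V$-component of the velocity, rescale into one fixed compact subset of $TM$, and use the linearity of parallel transport. The charts, the differential inequality and the comparison of charts are all replaced by one triangle inequality, \eqref{triangle} below. Geodesics tangent and transverse to $V^\perp$ are treated together. No result of \cite{MZ} is used. The theorems of that paper on the core and on the dynamics of $V$ are separate from completeness, and we do not consider them.

\subsubsection*{Related ideas}
The flow of $V$ is used to dispose of the $V$-component in \cite[Lemma 7]{LS} and \cite[Lemma 5.2]{MZ}. Our Lemma \ref{slide} is an intrinsic form of this device, and the surface in its proof is the flat one of \cite[Proposition 2.10]{MZ}. Ak\'e Hau and S\'anchez \cite{AS} derive completeness from parallel transport and compactness when the holonomy group is precompact. Linear growth serves as a completeness criterion on Lie groups in \cite{EFSZ}. The reduction to finitely many isometries in Step 1 below is the one familiar from the \v{S}varc--Milnor lemma.

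\subsection{Organization of the article}
Section \ref{geometry} establishes the two observations above, and Section \ref{proof} deduces Theorem \ref{main}. Section \ref{further}, which is not needed for that proof, extends the result to higher signature.

\section{Brinkmann geometry}\label{geometry}

In this section and the next, $(M,g,V)$ is compactly Brinkmann-homogeneous and $G=\Iso(M,g,V)$. Replacing $K$ by a compact neighbourhood, we assume that the $G$-translates of the interior of $K$ cover $M$.

\subsection{Preliminaries}
Fix a vector field $Z$ with $g(Z,V)=1$, which exists by a partition of unity. No invariance is required of $Z$. Put $S=V^\perp\cap Z^\perp$. Then
\[
V^\perp=S\oplus\R V,\qquad TM=\R Z\oplus S\oplus \R V .
\]
Since $g$ is Lorentzian and $V$ is lightlike, $|X|:=\sqrt{g(X,X)}$ is a seminorm on $V^\perp$ with kernel $\R V$. It is therefore a Euclidean norm on $S$.

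\begin{fact}\label{preserve}
Parallel transports and differentials of elements of $G$ preserve the form $g(\cdot,V)$, its kernel $V^\perp$, and the seminorm $|\cdot|$ on $V^\perp$.
\end{fact}

\begin{proof}
These linear maps preserve both $g$ and $V$.
\end{proof}

\subsection{Lifetime of a geodesic}
For $w\in TM$, let $\gamma_w$ be the maximal geodesic with initial velocity $w$, and let $T(w)\in(0,\infty]$ be the supremum of its domain. The function $T$ is invariant under isometries, and
\[
T(\lambda w)=T(w)/\lambda\quad(\lambda>0),\qquad
T(w)=t+T(\dot\gamma_w(t))\quad(0\le t<T(w)).
\]
The domain of the geodesic flow is open, so $T$ has a positive lower bound on each compact subset of $TM$.

\begin{lemma}\label{slide}
For all $w\in TM$ and $b\in\R$, we have $T(w+bV)=T(w)$.
\end{lemma}

\begin{proof}
The integral curves of $V$ starting in $K$ exist on a common interval $[-\delta,\delta]$. By $G$-invariance, so do all its integral curves, and $V$ has a global flow $\phi^s$. This flow is isometric because $\nabla V=0$.

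Set $F(s,t)=\phi^s(\gamma_w(t))$. The $t$-curves are geodesics, so $\nabla_t\partial_tF=0$. Since $\partial_sF=V\circ F$, we also have $\nabla_s\partial_sF=0$ and $\nabla_s\partial_tF=\nabla_t\partial_sF=0$. Thus $\partial_sF$ and $\partial_tF$ are parallel along $F$. It follows that $t\mapsto F(bt,t)$ is a geodesic. It has initial velocity $w+bV$ and is defined wherever $\gamma_w$ is, so $T(w+bV)\ge T(w)$. Replacing $(w,b)$ by $(w+bV,-b)$ gives the reverse inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

For $r\ge1$, consider the compact set
\[
B_r=\{\,aZ_p+X \;:\; p\in K,\ |a|\le 1,\ X\in S_p,\ |X|\le r\,\}\subset TM,
\]
and put $\tau(r)=\inf_{B_r}T\in(0,\infty]$. We will find $\epsilon,C>0$ such that
\begin{equation}\label{step}
\tau(r)\ \ge\ \frac{\epsilon}{r}+\tau(r+C)\qquad\text{for all } r\ge1 .
\end{equation}

\medskip
\noindent\underline{Step 1: the constants.}
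Fix $0<\epsilon<\tau(1)$. For $u\in B_1$, let $P_u$ be the parallel transport along $\gamma_u|_{[0,\epsilon]}$; it depends continuously on $u$. The endpoints $\gamma_u(\epsilon)$ form a compact set, so there are finitely many $\varphi_1,\dots,\varphi_m\in G$ such that each endpoint is sent into $K$ by some $\varphi_i$. The vectors
\[
d\varphi_i(P_uZ)-Z,\qquad u\in B_1,\quad 1\le i\le m,
\]
where $Z$ is evaluated at the appropriate base points, lie in $V^\perp$ by Fact \ref{preserve}. They form a compact set, so their seminorms are bounded by some $C>0$.

\medskip
\noindent\underline{Step 2: proof of \eqref{step}.}
Let $w=aZ_p+X\in B_r$. Then $u=w/r$ belongs to $B_1$. Hence $\gamma_w(t)=\gamma_u(rt)$ is defined at $t=\epsilon/r$, and its velocity there is $P_uw$. Choose $i$ with $q:=\varphi_i(\gamma_u(\epsilon))\in K$, and set $L=d\varphi_i\circ P_u:T_pM\to T_qM$. Then
\[
T(w)=\epsilon/r+T(Lw).
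\]
By linearity, $Lw=aZ_q+Y$ with $Y=LX+a(LZ_p-Z_q)$. Fact \ref{preserve} and Step 1 show that $Y\in V^\perp$ and
\begin{equation}\label{triangle}
|Y|\ \le\ |X|+|a|\,|LZ_p-Z_q|\ \le\ r+C .
\end{equation}
Write $Y=X'+bV$ with $X'\in S_q$. As $|X'|=|Y|$, the vector $Lw-bV=aZ_q+X'$ belongs to $B_{r+C}$. Lemma \ref{slide} now gives $T(Lw)\ge\tau(r+C)$, which proves \eqref{step}.

\medskip
\noindent\underline{Step 3: conclusion.}
Iterating \eqref{step}, we obtain
\[
\tau(1)\ \ge\ \sum_{j\ge0}\frac{\epsilon}{1+jC}\ =\ \infty .
\]
Any $w\in TM$ can be brought into $B_1$ by applying an element of $G$, removing the $V$-component, and multiplying by a small positive number. These operations do not affect the finiteness of $T$. So $T(w)=T(-w)=\infty$ for every $w$, and $M$ is complete. \qed

\begin{remark}
The $V$-component has to be removed at every step. Write the velocity of a geodesic transverse to $V^\perp$ as $Z+X+bV$. Its energy $g(Z,Z)+|X|^2+2b$ is constant, so over $K$ the coefficient $b$ is of order $r^2$ when $r=|X|$ is large. Rescaling the full velocity would then guarantee only a time of order $r^{-2}$, and the series in Step 3 would converge.
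\end{remark}

\section{Further results: higher signature}\label{further}

The proof used the signature only through the inequality $g\ge0$ on $V^\perp$. It therefore gives the following statement.

\begin{theorem}\label{higher}
Let $(M,g)$ be a pseudo-Riemannian manifold, and let $V_1,\dots,V_k$ be linearly independent parallel vector fields spanning a distribution $D$. Assume that $g$ is positive semi-definite on $D^\perp$, and that the group $G$ of isometries preserving every $V_j$ satisfies $G\cdot K=M$ for some compact $K$. Then $(M,g)$ is geodesically complete.
\end{theorem}

\begin{proof}
Enlarge $K$ as before. By the Cauchy--Schwarz inequality, the seminorm $|X|=\sqrt{g(X,X)}$ on $D^\perp$ has kernel $N=D\cap D^\perp$, a parallel subbundle. Choose a complement $S$ of $N$ in $D^\perp$, and vector fields $Z_1,\dots,Z_k$ with $g(Z_j,V_l)=\delta_{jl}$. Then $TM=\R Z_1\oplus\dots\oplus\R Z_k\oplus S\oplus N$. The proofs of Fact \ref{preserve} and Lemma \ref{slide} apply to each $V_j$. In particular $T(w+v)=T(w)$ for all $v\in N$.

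Let $B_r$ consist of the vectors $w=\sum a_jZ_j+X$ based in $K$, with $\sum|a_j|\le1$, $X\in S$ and $|X|\le r$. In Step 1, choose $C$ to bound the seminorms of all the vectors $d\varphi_i(P_uZ_j)-Z_j\in D^\perp$. In Step 2, we then have $Lw=\sum a_jZ_j+Y$, where
\[
Y=LX+\sum a_j(LZ_j-Z_j)\in D^\perp,\qquad |Y|\le r+C .
\]
Removing the $N$-component of $Y$ gives \eqref{step}. Step 3 is unchanged, with $N$ in place of $\R V$.
\end{proof}

\begin{remark}
Theorem \ref{higher} covers every compact manifold of index $k$ with $k$ independent, pairwise orthogonal, lightlike parallel fields, since $D^\perp/D$ is then positive definite. The sign condition on $D^\perp$ cannot be dropped. The product of the Clifton--Pohl torus with a flat Lorentzian torus $\R^{1,1}/\mathbb{Z}^2$ is compact and carries a lightlike parallel field, but it is incomplete.
\end{remark}

\end{document}
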